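\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ch}{\mathbb{C}[[h]]}
\newcommand{\U}{U_h(g)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newenvironment{pf}{\par\noindent{\it Proof}. }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE $q$-ANTISYMMETRY}\\[3mm]
{\Large\bf OF QUANTUM LIE ALGEBRAS}\\[8mm]
Claude. Autonomous unpublished manuscript\\[10mm]
ABSTRACT
\end{center}
\begin{quote}
The bracket of a quantum Lie algebra $\LL_h(g)$, in the sense of Delius and
H\"uffmann, changes sign when its arguments are exchanged and $q$ is replaced
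by $q^{-1}$. We prove this by one elementary argument for all simple complex
Lie algebras $g$, without tensor product multiplicities, Clebsch-Gordan
coefficients or R-matrices.

The proof rests on a property which has no classical counterpart: an
equivariant product on $\LL_h(g)$ is determined by the square of a single
element of the Cartan subalgebra. A short construction of the Weyl canonical
basis, in terms of which the theorem is stated, is included.
\end{quote}

\section{Introduction}

A simple complex Lie algebra $g$ sits inside its enveloping algebra as a
submodule for the adjoint action. Delius and H\"uffmann \cite{DH} took this as
the model for their quantum Lie algebras $\LL_h(g)$, which are submodules of
the quantized enveloping algebra $\U$ with the adjoint action $[a\circ b]$ as
bracket. Antisymmetry is lost in the deformation. Their theorem says that it
is replaced by
\begin{equation}\label{intro}
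[a^q\circ b^q]=-[b\circ a]^q ,
\end{equation}
where $a^q$ is obtained by substituting $q^{-1}$ for $q=e^h$ in the
coordinates of $a$ with respect to a Weyl canonical basis. In this paper we
give a direct proof of \eqref{intro} for every $g$.

The theorem is stated in \cite{DH} for $g=a_n$ and $c_2$. It is deduced there
from the existence of an anti-automorphism $\chi$, for which the reader is
referred to Delius and Gould \cite{DG}. That paper contains the only proof for
general $g$ that we know of, and it has two cases. For $g\neq sl_n$ it uses
Drinfeld's isomorphism $\U\cong U(g)[[h]]$ and the fact, quoted as empirical,
that $g$ occurs only once in $g\otimes g$. It then antisymmetrizes the quantum
Clebsch-Gordan coefficients. For $sl_n$ with $n>2$ the multiplicity is two,
and the result is read off from the full list of structure constants, which
comes from the R-matrix calculation of \cite{DGHZ}. Lyubashenko and Sudbery
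\cite{LS} observed the same symmetry in their table of brackets for $sl_3$.

We exploit instead that the quantum Cartan subalgebra is not abelian. Three
applications of the coproduct, followed by a classical limit, show that an
equivariant product is determined by its value on a single pair $(H,H)$ with
$H$ of weight zero. On such a pair the exchange of arguments does nothing, and
\eqref{intro} reduces to the invariance of the bracket under the Cartan
involution.

Several ingredients are borrowed. The definitions and the statement of
proposition \ref{canon} are those of \cite{DH}. That the flip of $\LL_h(g)
\otimes\LL_h(g)$ becomes compatible with the action of $\U$ once it is combined
with $q$-conjugation is the idea behind the first case in \cite{DG}. That the
product of a highest and a lowest weight vector generates a tensor product is
classical, see \cite{PRV}, and the overall pattern is that of Gelfand's trick.
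Closest to our key lemma is the observation of Delius, Gardner and Gould
\cite{DGG} that, for the series $B$, $C$ and $D$, the simple quantum roots
determine the structure constants of the Cartan subalgebra. The lemma goes in
the opposite direction.

Section \ref{prelim} fixes the notation, and section \ref{example} shows the
mechanism for $sl_2$. The definitions and the Weyl canonical form occupy
sections \ref{qconj} to \ref{weyl}. The key lemma is proved in section
\ref{inter} and the theorem in section \ref{anti}. The anti-automorphism
$\chi$ is recovered in section \ref{rels}. Nothing is assumed beyond the
standard facts recalled in section \ref{prelim}.

\section{Preliminaries}\label{prelim}

Let $g$ be a finite-dimensional simple complex Lie algebra with roots $R$,
simple roots $\al_1,\dots,\al_r$ and Cartan matrix $a_{ij}$. From the classical
theory \cite{Hum} we need the root space decomposition and the following
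facts. Twice a root is never a root. The Killing form pairs $g_\al$
non-trivially with $g_{-\al}$. Every root is conjugate under the Weyl group to
a simple root. An irreducible finite-dimensional module is generated from its
lowest weight vector by the positive root vectors.

We scale the scalar product so that $\al_i\cdot\al_j=d_ia_{ij}$ with coprime
positive integers $d_i$. Let $\rho$ be the half sum of the positive roots, so
that $\rho\cdot\al_i=d_i$, and define $h_\rho$ in the Cartan subalgebra by
$\al(h_\rho)=\rho\cdot\al$. Put
\begin{equation}
q=e^h,\qquad q_i=q^{d_i},\qquad K_i=q_i^{h_i/2},\qquad v=q^{h_\rho}.
\end{equation}

The algebra $\U$ is the $h$-adically complete $\Ch$-algebra with generators
$x_i^\pm,h_i$, subject to
\begin{equation}\label{urel}
[h_i,h_j]=0,\qquad [h_i,x_j^\pm]=\pm a_{ij}x_j^\pm,\qquad
[x_i^+,x_j^-]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}}
\end{equation}
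and the quantum Serre relations. It has no $h$-torsion, it reduces to $U(g)$
modulo $h$, and it is a Hopf algebra \cite{CP}. In the conventions of \cite{DH},
\begin{equation}\label{hopf}
\begin{aligned}
\Delta(h_i)&=h_i\otimes1+1\otimes h_i,& S(h_i)&=-h_i,\\
\Delta(x_i^\pm)&=x_i^\pm\otimes K_i+K_i^{-1}\otimes x_i^\pm,\qquad&
S(x_i^\pm)&=-q_i^{\pm1}x_i^\pm .
\end{aligned}
\end{equation}
The Cartan involution $\theta$ is the algebra automorphism with
$\theta(x_i^\pm)=x_i^\mp$ and $\theta(h_i)=-h_i$. The adjoint action is
$x\circ a=\sum x_{(1)}\,a\,S(x_{(2)})$. In particular
\begin{equation}\label{adgen}
h_i\circ a=[h_i,a],\qquad
x_i^\pm\circ a=x_i^\pm\,a\,K_i^{-1}-q_i^{\pm1}K_i^{-1}a\,x_i^\pm .
\end{equation}
The antipode axiom gives, for all $x,a,b\in\U$,
\begin{equation}\label{equiv}
\sum (x_{(1)}\circ a)\circ(x_{(2)}\circ b)
=\sum\bigl(x_{(1)}\,a\,S(x_{(2)})\,x_{(3)}\bigr)\circ b
=x\circ(a\circ b).
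\end{equation}

\section{The $sl_2$ example}\label{example}

This section is an illustration and is not used later. The quantum Lie algebra
$\LL_h(sl_2)$ of \cite{DH} is spanned by $X=Kx^+$, $Kx^-$ and
$H=q^{-1}x^+x^--qx^-x^+$. One has $x^-\circ X=-H$ and
$x^+\circ H=-(q+q^{-1})X$. By weight,
\[
[H\circ H]=fH,\qquad [H\circ X]=lX,\qquad [X\circ H]=-rX,\qquad [X\circ X]=0
\]
for some $f,l,r\in\Ch$. Act with $x^+$ on the first relation and with $x^-$ on
the last. By \eqref{equiv} the results are $l-r=f$ and $ql=q^{-1}r$.

At $q=1$ these equations only say that $f=0$ and $l=r$. In the quantum case
they are independent, and they express $l$ and $r$ through $f$:
\[
l=\frac{f}{1-q^2},\qquad r=\frac{-f}{1-q^{-2}}.
\]
Now the Cartan involution combined with $q\mapsto q^{-1}$ preserves the bracket
and sends $H$ to $-H$, so $f$ is odd in $h$. Hence $q\mapsto q^{-1}$ exchanges
$l$ and $r$, as \eqref{intro} requires. The value $f=q^{-2}-q^2$ was never
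needed.

\section{General structure}

We now show that the same calculation, carried out at one simple root, suffices
for every $g$.

\subsection{$q$-conjugation}\label{qconj}

For $\lambda\in\Ch$ write $\tilde\lambda(h)=\lambda(-h)$. An additive map $\phi$
is called \underline{$q$-linear} if $\phi(\lambda a)=\tilde\lambda\,\phi(a)$.
The defining relations of $\U$ are unchanged by $h\mapsto-h$, so there is a
$q$-linear algebra automorphism $\sim$ fixing the $x_i^\pm$ and $h_i$.
As in \cite{DH}, let $\tth$ and $\tS$ denote $\theta$ and $S$ followed by
$\sim$. We remove the powers of $q$ from $\tS$, in the usual manner of the
unitary antipode, by setting
\begin{equation}\label{kappa}
\kappa(a)=v\,\tS(a)\,v^{-1}.
\end{equation}
Then $\tth$ is a $q$-linear automorphism and $\kappa$ is a $q$-linear
anti-automorphism of the algebra $\U$, with
\begin{equation}\label{ongen}
\begin{aligned}
\tth(x_i^\pm)&=x_i^\mp,\qquad&\tth(h_i)&=-h_i,\qquad&\tth(K_i)&=K_i,\\
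\kappa(x_i^\pm)&=-x_i^\pm,\qquad&\kappa(h_i)&=-h_i,&\kappa(K_i)&=K_i.
\end{aligned}
\end{equation}
In particular they are commuting involutions.

\begin{lemma}\label{invol}
The map $\tth$ reverses weights and $\kappa$ preserves them. For $a,b\in\U$,
\begin{gather}
\tth(a\circ b)=\tth(a)\circ\tth(b),\label{thad}\\
\kappa(K_i^{\pm1}\circ a)=K_i^{\mp1}\circ\kappa(a),\qquad
\kappa(x_i^\pm\circ a)=q_i^{\mp1}\,x_i^\pm\circ\kappa(a).\label{kad}
\end{gather}
\end{lemma}

\begin{pf}
By \eqref{hopf} and \eqref{ongen}, $\tth$ commutes with $\Delta$ and $S$. This
gives \eqref{thad}, and the case $a=h_i$ shows that $\tth$ reverses weights.
Applying $\kappa$ to $[h_i,a]$ and to $K_i^{\pm1}aK_i^{\mp1}$ gives
$[h_i,\kappa(a)]$ and $K_i^{\mp1}\kappa(a)K_i^{\pm1}$. Finally, by \eqref{adgen},
\[
\kappa(x_i^\pm\circ a)
=-K_i^{-1}\kappa(a)\,x_i^\pm+q_i^{\mp1}x_i^\pm\,\kappa(a)\,K_i^{-1}
=q_i^{\mp1}\,x_i^\pm\circ\kappa(a).
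\]
\end{pf}

\subsection{Quantum Lie algebras}

\begin{definition}\label{defqlie}
A \underline{quantum Lie algebra} $\LL=\LL_h(g)$ is a $\circ$-submodule of
$\U$, free of finite rank over $\Ch$, with the following two properties.
\begin{enumerate}
\item Reduction modulo $h$ maps $\LL/h\LL$ isomorphically onto
$g\subset U(g)$.
\item $\tth(\LL)=\LL$ and $\tS(\LL)=\LL$.
\end{enumerate}
Its \underline{bracket} is $[a\circ b]=a\circ b$.
\end{definition}

This is the definition of \cite{DH}, with the first condition spelled out as in
\cite{DGHZ}.\footnote{In \cite{DG}, $\LL/h\LL$ is only identified with $g$ as an
algebra and as a $g$-module. Our proofs cover this version too. They need in
addition that $\LL/h\LL\to U(g)$ is injective and that $\tS$ and $\tth$ reduce
to $-1$ and $\theta$. These facts follow from the faithfulness of the adjoint
representation of $g$, in which $S$ becomes transposition with respect to the
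Killing form and $\theta$ becomes conjugation by $\theta$.}
We have omitted indecomposability and invariance under diagram automorphisms,
because we shall not use them. Since $\kappa(a)=v\circ\tS(a)$, we also have
$\kappa(\LL)=\LL$. On $\LL/h\LL=g$ the map $\kappa$ reduces to $-1$.

The module $\LL$ has a weight decomposition
\begin{equation}\label{grading}
\LL=\LL_0\oplus\bigoplus_{\al\in R}\LL_\al
\end{equation}
which reduces to the root space decomposition of $g$. Indeed $\LL/h^n\LL$
embeds in $\U/h^n\U$. The latter is spanned by monomials in the generators, and
these are weight vectors. So $\LL/h^n\LL$ is the direct sum of its weight
spaces. Its weights are those of $h^k\LL/h^{k+1}\LL\cong g$, and
\eqref{grading} is the limit $n\to\infty$. Thus each $\LL_\al$ is free of rank
one and the Cartan subalgebra $\LL_0$ is free of rank $r$.

On $\LL_0$ the map $\kappa\tth$ is a linear involution congruent to $1$ modulo
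$h$. Hence $1+\kappa\tth$ is invertible there, and
$(1+\kappa\tth)(1-\kappa\tth)=0$ gives
\begin{equation}\label{zero}
\kappa=\tth\qquad\text{on }\LL_0 .
\end{equation}

\subsection{Weyl canonical form}\label{weyl}

The purpose of this section is to identify the conjugation $a\mapsto a^q$ of
\cite{DH} with $-\kappa$. The basis which defines it is normalized with the
\underline{quantum Killing form}
\begin{equation}\label{kill}
B(a,b)=-\Tr\bigl(\tS(a)\,b\,v^2\bigr)=-\Tr\bigl(\kappa(a)\,v\,b\,v\bigr),
\end{equation}
where $\Tr$ is the trace of the adjoint action on $\LL$.

\begin{proposition}\label{canon}
$\LL$ has a basis of elements $X_\al\in\LL_\al$ and $H_1,\dots,H_r\in\LL_0$
such that
\begin{gather}
B(X_\al,X_{-\al})=-1,\label{w1}\\
\tth(X_\al)=X_{-\al},\qquad \tth(H_i)=-H_i,\label{w2}\\
\tS(X_\al)=-q^{-\rho\cdot\al}X_\al,\qquad \tS(H_i)=-H_i.\label{w3}
\end{gather}
\end{proposition}

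\begin{pf}
By \eqref{kappa}, condition \eqref{w3} says that $\kappa(Z)=-Z$ for every basis
vector $Z$. Take any bases of $\LL_0$ and of the $\LL_\al$ with $\al>0$, and
replace each vector $Z$ by $\frac12(Z-\kappa(Z))$. Nothing changes modulo $h$,
so the new vectors $H_i$, $X_\al$ are again bases. Put $X_{-\al}=\tth(X_\al)$.
Now \eqref{w3} holds because $\kappa$ commutes with $\tth$, and \eqref{w2} holds
by \eqref{zero}.

The series $b_\al=B(X_\al,X_{-\al})=\Tr(X_\al\,v\,X_{-\al}\,v)$ is invertible,
since its constant term is a non-zero value of the classical Killing form.
Cyclicity of the trace gives $b_{-\al}=b_\al$. By \eqref{thad}, the matrix of
$\tth(y)$ in the $\tth$-image of a basis is the $q$-conjugate of the matrix of
$y$ in that basis. As $\tth(v)=v$, this gives $b_{-\al}=\tilde b_\al$. So $b_\al$
is even in $h$. Multiplying $X_\al$ and $X_{-\al}$ by the even series
$(-b_\al)^{-1/2}$ achieves \eqref{w1} and preserves \eqref{w2} and \eqref{w3}.
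\end{pf}

\begin{definition}
The \underline{$q$-conjugation} $a\mapsto a^q$ of $\LL$ is the $q$-linear map
fixing the vectors of a basis as in proposition \ref{canon}.
\end{definition}

By \eqref{w3} the $q$-linear map $-\kappa$ fixes every such basis. Whichever
one is chosen, we therefore have
\begin{equation}\label{aq}
a^q=-\kappa(a)\qquad\forall a\in\LL .
\end{equation}

\subsection{Intertwiners}\label{inter}

By an \underline{intertwiner} we mean a $\Ch$-bilinear map
$m:\LL\times\LL\to\LL$ under which weights add and which satisfies
\begin{equation}\label{leib}
x_i^\pm\circ m(a,b)
=m(x_i^\pm\circ a,\,K_i\circ b)+m(K_i^{-1}\circ a,\,x_i^\pm\circ b)
\end{equation}
for all $i$. The bracket is an intertwiner by \eqref{equiv}. The next lemma is
the heart of the proof. Its classical analogue is false, as the Lie bracket
shows.

\begin{lemma}\label{key}
An intertwiner $m$ with $m(H,H)=0$ for all $H\in\LL_0$ is zero.
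\end{lemma}

\begin{pf}
Suppose $m\neq0$. After dividing by a power of $h$ we may assume that its
classical limit $m_0:g\times g\to g$ is non-zero. By \eqref{leib}, $m_0$ is
$g$-equivariant.

Choose a simple root $\al=\al_i$ which is conjugate to the highest root. Let
$X$ generate $\LL_\al$ and put
\[
H=x_i^-\circ X,\qquad Y=x_i^-\circ H .
\]
The classical limits $X_0$ and $Y_0$ of $X$ and $Y$ span $g_\al$ and $g_{-\al}$.
Since $2\al$ is not a weight of $\LL$, we have $m(X,X)=0$ and $x_i^+\circ X=0$.
Also $K_i\circ X=q_iX$ and $K_i\circ H=H$, and \eqref{urel} gives
$x_i^+\circ H=(q_i+q_i^{-1})X$.

Act with $x_i^+$ on $m(H,H)=0$ and with $x_i^-$ on $m(X,X)=0$. This yields
\begin{equation}\label{system}
m(H,X)+m(X,H)=0,\qquad q_i\,m(H,X)+q_i^{-1}m(X,H)=0 .
\end{equation}
As $q_i\neq q_i^{-1}$ and $\LL$ is torsion free, $m(X,H)=0$. Acting on this
with $x_i^-$ we find $m(H,H)+q_i^{-1}m(X,Y)=0$. Hence $m(X,Y)=0$, and so
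$m_0(X_0,Y_0)=0$.

Now pass to a system of positive roots for which $\al$ is the highest root. Its
positive root vectors commute with $X_0$, so they preserve the subspace
$\{b\in g\mid m_0(X_0,b)=0\}$. This subspace contains the lowest weight vector
$Y_0$ and is therefore all of $g$. Consequently the ideal
$\{a\in g\mid m_0(a,g)=0\}$ contains $X_0$. Since $g$ is simple, $m_0=0$, a
contradiction.
\end{pf}

\subsection{$q$-antisymmetry}\label{anti}

\begin{theorem}\label{main}
Let $g$ be any finite-dimensional simple complex Lie algebra and $\LL$ any
quantum Lie algebra associated to it. Then
\begin{equation}\label{qas}
[a^q\circ b^q]=-[b\circ a]^q\qquad\forall a,b\in\LL .
\end{equation}
\end{theorem}

\begin{pf}
Put $m'(a,b)=[b^q\circ a^q]^q$. This map is $\Ch$-bilinear and weights add
under it. To check \eqref{leib}, write $x=x_i^\pm$, $K=K_i$ and $p=q_i^{\mp1}$.
By \eqref{kad} and \eqref{aq} we have $(x\circ a)^q=p\,x\circ a^q$ and
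$(K^{\pm1}\circ a)^q=K^{\mp1}\circ a^q$. Therefore
\begin{align*}
x\circ m'(a,b)&=\bigl(p\,x\circ[b^q\circ a^q]\bigr)^q\\
&=\bigl[(p\,x\circ b^q)\circ(K\circ a^q)\bigr]^q
 +\bigl[(K^{-1}\circ b^q)\circ(p\,x\circ a^q)\bigr]^q\\
&=m'(K^{-1}\circ a,\,x\circ b)+m'(x\circ a,\,K\circ b).
\end{align*}
So $m'$ is an intertwiner.

On $\LL_0$ the $q$-conjugation is $-\tth$, by \eqref{zero} and \eqref{aq}. For
$H\in\LL_0$ equation \eqref{thad} thus gives
\[
m'(H,H)=-\tth\bigl([\tth(H)\circ\tth(H)]\bigr)=-[H\circ H].
\]
By lemma \ref{key} the intertwiner $m'(a,b)+[a\circ b]$ vanishes identically.
Conjugating, and exchanging the names of $a$ and $b$, we obtain \eqref{qas}.
\end{pf}

\subsection{Relations between structure constants}\label{rels}

The anti-automorphism from which \cite{DH} starts is now a consequence. The
linear map $\chi(a)=-\tth(a)^q$ sends $X_\al$ to $-X_{-\al}$ and fixes the
$H_i$. By \eqref{qas} and \eqref{thad},
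\begin{equation}\label{chi}
[\chi(a)\circ\chi(b)]=-[\tth(b)\circ\tth(a)]^q=\chi([b\circ a]).
\end{equation}

Introduce the left and right quantum roots and the other structure constants by
\begin{align*}
[H_i\circ X_\al]&=l_\al(H_i)\,X_\al,&
[X_\al\circ H_i]&=-r_\al(H_i)\,X_\al,\\
[H_i\circ H_j]&=\textstyle\sum_k f_{ij}{}^kH_k,&
[X_\al\circ X_\be]&=N_{\al,\be}\,X_{\al+\be}\quad(\al+\be\in R).
\end{align*}
Evaluating \eqref{qas} and \eqref{chi} on basis vectors gives, respectively,
\begin{align}
l_\al(H_i)&=\widetilde{r_\al(H_i)},&
N_{\al,\be}&=-\tilde N_{\be,\al},&
f_{ij}{}^k&=-\tilde f_{ji}{}^k,\\
l_\al&=-r_{-\al},&
N_{\al,\be}&=-N_{-\be,-\al},&
f_{ij}{}^k&=f_{ji}{}^k .
\end{align}

\section{Discussion}

We have derived $q$-antisymmetry from the two linear equations \eqref{system}.
Their determinant $q_i^{-1}-q_i$ vanishes at $q=1$, which is why the Cartan
subalgebra controls the quantum bracket although it says nothing about the
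classical one. The number of independent intertwiners never enters, so $sl_n$
needs no separate treatment and the diagram automorphisms play no part. The
conjugation obtained is the one attached to the Weyl canonical basis, and
\eqref{aq} describes it without reference to a basis.

The existence of quantum Lie algebras and, under the full definition of
\cite{DH}, their uniqueness up to isomorphism are separate results of
\cite{DG}. We have neither used nor reproved them.

\end{document}
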